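\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gs}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Sharp palette sparsification by random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, elementary proof is given of the following theorem of Kahn and Kenney.
Fix $\eps>0$, and let each vertex $v$ of an $n$-vertex graph of maximum degree at
most $D$ independently sample a set $L_v$ of $(1+\eps)\ln n$ colors from
$\{1,\ldots,D+1\}$. Then, with probability $1-o(1)$,
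\[
\mbox{some proper coloring gives every $v$ a color from $L_v$.}
\]
The proof does not decompose the graph, and needs no tool beyond Markov's
inequality. It applies equally when each vertex has its own palette of $D+1$ colors.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $G$ be a graph on a set $V$ of $n$ vertices, and suppose each $v\in V$ has a
list $L_v$ of colors. Then $G$ is \emph{$L$-colorable} if it has a proper coloring
$\gs$ in which every $\gs_v$ belongs to $L_v$. Our subject begins with the
``palette sparsification'' theorem of Assadi, Chen and Khanna \cite{ACK}, which says
that short random lists are enough for $(\Delta+1)$-coloring. (Logarithms are
natural.)

\begin{thm}\label{TACK}
Let $C$ be a large enough constant. If $\Delta_G\le D$ and each vertex independently
receives a uniformly random set of $C\log n$ colors from $[D+1]=\{1,\ldots,D+1\}$,
then w.h.p.\footnote{That is, with probability $1-o(1)$ as $n\to\infty$, uniformly in
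the graph, $D$ and the palettes.} $G$ is $L$-colorable.
\end{thm}

\noindent
(List sizes are always rounded down and capped at $D+1$.)

No $C<1$ will do, since coloring $K_{D+1}$ requires that every color appear on some
list. Kahn and Kenney \cite{KK1} showed that this coupon collector bound is
asymptotically the truth.

\begin{thm}\label{TKK}
Fix $\eps>0$. If $\Delta_G\le D$ and each vertex independently receives a uniformly
random set of $(1+\eps)\log n$ colors from $[D+1]$, then w.h.p.\ $G$ is $L$-colorable.
\end{thm}

The purpose of this paper is to give a simple proof of Theorem~\ref{TKK}. The
argument never compares the palettes of different vertices, so it also proves the
following extension, conjectured in \cite{KK1} and established by the same authors
in \cite{KK2}.

\begin{thm}\label{TVar}
Theorem~\ref{TKK} remains true if each $v$ samples its list from an arbitrary
prescribed set $S_v$ of $D+1$ colors.
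\end{thm}

The only earlier proofs of Theorem~\ref{TKK} that we know are those of
\cite{KK1,KK2}. Like \cite{ACK}, they split $G$ into a sparse part and dense
clusters. The sparse part is treated using martingale concentration, the Local Lemma
and a theorem of Reed and Sudakov, and the clusters using Janson's inequality, Hall's
theorem and an analysis of several regimes. Ashvinkumar and Kenney \cite{AK} gave
another proof of Theorem~\ref{TACK}, via spread measures; it uses the same
decomposition and does not give the sharp constant. Simple arguments are known for
the weaker ``asymmetric'' statement of Assadi and Yazdanyar \cite{AY} (see also
\cite{EHZ,McG}), in which list sizes vary and only their average is bounded, by
$O(\log n\log D)$.

The proof below uses none of these tools and quotes no outside results.
Section~\ref{Sketch} explains the idea and says where its ingredients come from.

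\section{Sketch}\label{Sketch}

Let the vertices draw random colors one at a time, on request. We want to color $G$
without asking any vertex for more than $(1+\eps)\log n$ draws.

\mn
\textbf{Walking.}
Given a proper partial coloring, let an uncolored vertex draw a color. If no neighbor
has that color, we have made progress. If exactly one does, the vertex takes the
color from that neighbor, who draws in turn. So the ``hole'' in the coloring performs
a random walk. If two or more neighbors have the color, we give up and undo the walk.
This is affordable, since such colors are outnumbered by those that no neighbor has.

The main point is that we \emph{also} give up at random, at a rate tied to the number
of uncolored vertices next to the hole. For a small constant $\theta$, the rate can
be chosen so that

\begin{itemize}
\item[(a)] each walk succeeds with probability at least about $\theta$;
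\item[(b)] the expected number of draws requested of any given vertex along the walk,
\emph{summed over all possible starting points}, is at most $\theta$;
\item[(c)] a walk is unlikely to return to any given small set.
\end{itemize}

\noindent
So if each uncolored vertex starts walks at rate $1/\theta$, then the number of
uncolored vertices decays at rate about $1$, while each vertex is asked for draws at
rate at most $1$. We finish at time about $\log n$, which is the source of the sharp
constant.

\mn
\textbf{Freezing.}
Two kinds of vertices would still draw too often. First, a few are visited much more
than average. We \emph{freeze} these, and walks are not allowed to take their colors.
Second, a vertex that stays uncolored pays one draw for every walk it starts. So, a
bounded number of times, we let each uncolored vertex take a color by evicting a
bounded number of its neighbors. These inherit the task, and are frozen so that it
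does not happen to them again. What has to be checked is that frozen vertices make up
only a small part of every neighborhood.

\mn
\textbf{Antecedents.}
Recoloring with a random color held by at most one neighbor, and the count in
Observation~\ref{Ofree}, appear in work of Bhattacharya, Chakrabarty, Henzinger and
Nanongkai \cite{BCHN} on dynamic coloring. Finding augmenting paths by random walks
goes back at least to Angluin and Valiant \cite{AV}, and our accounting is in the
spirit of the matching algorithm of Goel, Kapralov and Khanna \cite{GKK}, which also
truncates its walks. In palette sparsification, augmenting paths were used, inside
the dense clusters, by Flin, Ghaffari, Halld\'orsson, Kuhn and Nolin \cite{FGHKN},
and the slack provided by uncolored neighbors is the basis of \cite{AY}. Freezing
the endangered parts of a random process is familiar from Beck \cite{Beck}.

\medskip
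Section~\ref{Prelim} sets up the draws and parameters. Section~\ref{Coloring}
describes the coloring procedure and proves Theorem~\ref{TVar} modulo three lemmas.
The first of these, which makes (a)--(c) precise, is proved in Section~\ref{Walks},
and the other two in Section~\ref{Tails}.

\mn
\textbf{Usage.}
We write $q=D+1$, $N_v$ for the neighborhood of $v$, and $d_A(v)=|N_v\cap A|$. The
graph need not be regular. Asymptotic notation refers to $n\to\infty$, with implied
constants depending only on $\eps$, and $n$ is taken to be large.

\section{Preliminaries}\label{Prelim}

If the lists have size $q$ then greedy coloring works, so we assume $q>\log n$. In
particular $q\to\infty$. Set $\gd=\min\{\eps/9,1\}$.

Give each vertex $v$ an infinite sequence of uniform members of $S_v$, all choices
independent, and let $L_v$ consist of the first $\lfloor(1+\eps)\log n\rfloor$
distinct colors in the sequence. These lists have the law required in
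Theorem~\ref{TVar}. A \emph{draw} by $v$ reveals the next term of its sequence, which
is uniform in $S_v$ whatever has happened before. So it is enough to give a
randomized procedure for which, w.h.p.,
\begin{equation}\label{goal}
\begin{array}{c}
\mbox{$G$ is properly colored, each vertex with a color it has drawn,}\\
\mbox{and no vertex makes more than $(1+9\gd)\log n$ draws.}
\end{array}
\end{equation}

Let $m=\lceil 2/\gd^2\rceil$. Fix $\theta>0$, with $1/\theta$ an integer, so small
that, with $p=4m\theta$,
\begin{equation}\label{theta}
(1+\gd)(1-4\theta)>1+\gd/2,\qquad
p\le e^{-2/\gd},\qquad
\frac{e^\gd-1}{1-pe^\gd}\le\gd(1+\gd).
\end{equation}
[This is possible since $e^\gd-1<\gd(1+\gd)$ for $\gd\in(0,1]$.] Note that
$pe^\gd<1$, and that $3\theta$ and $2e\theta/\gd$ are at most $p$.

Given a partial coloring $\gs$, the \emph{class} of $\gc\in S_v$ at $v$ is
$\{w\in N_v:\gs_w=\gc\}$. The classes at $v$ are disjoint, so for any $A\sub V$,
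\begin{equation}\label{meet}
\mbox{at most $d_A(v)$ of the $q$ classes at $v$ meet $A$.}
\end{equation}
Call $\gc$ \emph{free} at $v$ if its class is empty, and \emph{repeated} if its class
has at least two members.

\begin{obs}\label{Ofree}
If $v$ has $b$ uncolored neighbors, $f$ free colors and $r$ repeated colors, then
$f\ge 1+b+r$.
\end{obs}

\begin{proof}
Counting colored neighbors gives $(q-f-r)+2r\le D-b$.
\end{proof}

\section{Coloring $G$}\label{Coloring}

We maintain a proper partial coloring $\gs$, its set $U$ of uncolored vertices, and a
set $X$ of \emph{frozen} vertices (which may meet $U$). The procedure will run only
as long as
\begin{equation}\label{sparse}
d_X(v)\le 2\theta q\quad\forall v\in V.
\end{equation}

The basic operation is an attempt to color one more vertex. In describing and
analyzing it we use $U$ and $X$ for the values of these sets at the \emph{start} of
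the attempt. Put
\[
a_v=\max\{1,d_U(v)\}\quad\mbox{and}\quad\kappa_v=\frac{a_v}{a_v+\theta q}.
\]
The reason for this choice is the identity
\begin{equation}\label{key}
(1-\kappa_v)\,a_v/q=\theta\kappa_v .
\end{equation}

\mn
\textbf{Attempt} (from $h\in U$).
First $h$ makes a draw, called the \emph{launch}. Whenever a vertex $v$ draws a color
$\gc$, at the launch or later, we proceed according to the current class of $\gc$
at $v$:
\begin{itemize}
\item[(I)] If $\gc$ is free, color $v$ with $\gc$. The attempt \emph{succeeds}.
\item[(II)] If $\gc$ is repeated, the attempt \emph{fails}.
\item[(III)] If the class is $\{w\}$ with $w\notin X$, uncolor $w$, color $v$ with
$\gc$, and give $w$ a turn.
\item[(IV)] If the class is $\{w\}$ with $w\in X$, then the attempt fails if this draw
was the launch, and otherwise $v$ gets another turn.
\end{itemize}
In a \emph{turn} of $v$, with probability $\kappa_v$ we \emph{quit}, and the attempt
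fails. Otherwise $v$ makes a draw, called a \emph{walk draw}. When an attempt fails,
$\gs$ is restored to what it was before the launch (but the draws remain spent).

\medskip
Each turn quits with probability at least $1/(1+\theta q)$, so an attempt has finite
expected length. The coloring stays proper, and when $v$ draws, the uncolored set is
$(U\sm\{h\})\cup\{v\}$. Thus success changes the uncolored set to $U\sm\{h\}$.
Frozen vertices make no walk draws.

\begin{lemma}\label{Lwalk}
Assume \eqref{sparse}. For $h\in U$ and $W\sub V$, let $Z_h(W)$ be the number of walk
draws made by vertices of $W$ in an attempt from $h$. Then:
\begin{itemize}
\item[(a)] for each $h\in U$, the attempt succeeds with probability at least
$\theta(1-4\theta)$;
\item[(b)] $\sum_{h\in U}\E Z_h(\{v\})\le\theta$ for each $v\in V$;
\item[(c)] if $|W|\le m$ and $j\ge1$, then
$\pr(Z_h(W)\ge j+1)\le p\,\pr(Z_h(W)\ge j)$.
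\end{itemize}
\end{lemma}

Now set
\[
J=\theta^{-2}\quad\mbox{and}\quad t=\lfloor(1+\gd)\theta n\log n\rfloor .
\]

\mn
\textbf{Process.}
Start with $U=V$ and $X=\emptyset$, and perform $J$ \emph{rounds}, each consisting of
$t$ steps followed by a clearing.

\smallskip\noindent
\emph{Step.} Choose $h$ uniformly from $V$, and if $h\in U$ make an attempt from $h$.
Then freeze (add to $X$) all \emph{tired} vertices, meaning those that have made at
least $(1+4\gd)\log n$ walk draws since the process began.

\smallskip\noindent
\emph{Clearing.} The vertices uncolored after the $t$ steps are the \emph{survivors}
of the round. Treat them one at a time, in a fixed order. Survivor $h$ draws until it
gets an \emph{acceptable} color, one whose class at $h$ misses $X$ and has size at
most $1/\theta$. It takes this color, and the members of the class are
\emph{evicted}, that is, uncolored and frozen.

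\smallskip\noindent
If at any point \eqref{sparse} fails, the process \emph{aborts} and nothing further
is done.

\medskip
Thus \eqref{sparse} holds whenever a draw is made. In particular, by \eqref{meet} and
the disjointness of classes,
\begin{equation}\label{accept}
\mbox{at most $3\theta q$ colors are unacceptable to a survivor that is drawing.}
\end{equation}

\begin{lemma}\label{Labort}
W.h.p.\ the process does not abort.
\end{lemma}

\begin{lemma}\label{Ldraws}
W.h.p.\ no vertex makes more than $(1+9\gd)\log n$ draws.
\end{lemma}

We postpone the proofs of the three lemmas and first finish the main argument.

\begin{proof}[Proof of Theorem~\ref{TVar}]
Let $R_i$ be the set of survivors of round $i$, with $R_i=\emptyset$ if the process
aborts before the clearing of that round, and set $\rho=n^{-(1+\gd/2)\theta^2}$. As
long as the process is running and a set $A$ is contained in $U$,
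Lemma~\ref{Lwalk}(a) says that each step colors a member of $A$ with probability at
least $|A|\theta(1-4\theta)/n$. So, given any history up to the start of round $i$,
\begin{equation}\label{survive}
\pr(A\sub R_i)\le\exp[-|A|\theta(1-4\theta)t/n]\le\rho^{|A|}\quad\forall A\sub V,
\end{equation}
the second inequality coming from the first part of \eqref{theta}.

The vertices uncolored at the start of round $i+1$ are those evicted in round $i$,
and there are at most $|R_i|/\theta$ of them. Applying \eqref{survive} to singletons
gives $\E|R_1|\le\rho n$ and $\E|R_{i+1}|\le(\rho/\theta)\E|R_i|$, whence
\[
\E|R_J|\le n(\rho/\theta)^J=\theta^{-J}n^{-\gd/2}=o(1).
\]
So w.h.p.\ $R_J=\emptyset$ and (by Lemma~\ref{Labort}) the process does not abort, in
which case it colors all of $G$. The coloring is proper, and a vertex only ever holds
colors that it has drawn. With Lemma~\ref{Ldraws} this gives \eqref{goal}.
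\end{proof}

\section{Walks}\label{Walks}

\noindent
\emph{Proof of Lemma~\ref{Lwalk}(a).}
Let $s$ be the probability of success. When $v$ draws, all vertices of $U\sm\{h\}$ are
uncolored, so Observation~\ref{Ofree} says that the current numbers of free and
repeated colors at $v$ satisfy
\[
f\ge 1+d_{U\sm\{h\}}(v)+r\ge a_v+r .
\]
There are three ways to fail.

Given the past, each draw is at least as likely to lead to (I) as to (II). Summing
over draws, the attempt fails through (II) with probability at most $s$.

Given the past, a turn of $v$ quits with probability $\kappa_v$, and leads to (I) with
probability at least $(1-\kappa_v)a_v/q=\theta\kappa_v$. Summing over turns, the
attempt fails by quitting with probability at most $s/\theta$.

Finally, by \eqref{meet} and \eqref{sparse}, the launch fails through (IV) with
probability at most $2\theta$.

Hence $1-s\le s+s/\theta+2\theta$, so
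$s\ge\theta(1-2\theta)/(1+2\theta)\ge\theta(1-4\theta)$.\qed

\mn
\emph{Proof of Lemma~\ref{Lwalk}(b).}
This is a maximum principle. The function $g(v)=\sum_{h\in U}\E Z_h(\{v\})$ is finite
and vanishes on $X$, so we may assume its maximum is attained at some $v\notin X$.
Each turn of $v$ is produced by one of the following:
\begin{itemize}
\item a launch by a neighbor of $v$ that draws the current color of $v$;
\item a walk draw by some $u\in N_v\sm X$ that gives the current color of $v$;
\item a walk draw by $v$ that leads to (IV).
\end{itemize}
Given the past, a draw by a neighbor gives the color of $v$ with probability at most
$1/q$, and a draw by $v$ leads to (IV) with probability at most $d_X(v)/q$. Each turn
of $v$ yields a walk draw with probability $1-\kappa_v$. Summing over $h\in U$, and
then using the maximality of $g(v)$, the bound $|N_v|<q$ and \eqref{key}, we get
\begin{align*}
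g(v)&\le\frac{1-\kappa_v}{q}\Big[d_U(v)+\sum_{u\in N_v\sm X}g(u)+d_X(v)g(v)\Big]\\
&\le(1-\kappa_v)\big[a_v/q+g(v)\big]\;=\;\theta\kappa_v+(1-\kappa_v)g(v).
\end{align*}
Since $\kappa_v>0$, it follows that $g(v)\le\theta$.\qed

\mn
\emph{Proof of Lemma~\ref{Lwalk}(c).}
Condition on the history up to the moment when the $j$th walk draw in $W$ is about to
be made. For there to be another, either this draw must lead to (IV), which has
probability at most $2\theta$, or this draw or a later one must uncolor a vertex of
$W$ in (III). By \eqref{meet}, each draw does the latter with conditional probability
at most $m/q$. Since every turn quits with probability at least $1/(1+\theta q)$, the
expected number of draws remaining, including the present one, is at most
$1+\theta q\le2\theta q$. So the conditional probability that $Z_h(W)\ge j+1$ is at
most $2\theta+2m\theta\le p$.\qed

\section{Tails}\label{Tails}

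Number the steps of the whole process $1,\ldots,T$, where
\[
T=Jt\le(1+\gd)\theta^{-1}n\log n .
\]
For $W\sub V$ with $|W|\le m$, let $Y_i(W)$ be the number of walk draws made by
vertices of $W$ in step $i$ (zero if there is no attempt, or if the process has
aborted). Since $h$ is uniform in $V$, Lemma~\ref{Lwalk}(b) bounds the conditional
expectation of $Y_i(W)$ by $m\theta/n$. So by Lemma~\ref{Lwalk}(c), given any history
before step $i$,
\begin{equation}\label{tail}
\pr(Y_i(W)\ge j)\le(m\theta/n)\,p^{j-1}\quad\forall j\ge1 .
\end{equation}

\subsection{Proof of Lemma~\ref{Labort}}
If the process aborts, then some vertex has more than $\theta q$ tired neighbors or
more than $\theta q$ evicted neighbors. We fix $v$ and show that each of these has
probability $o(1/n)$.

\mn
\emph{Tired neighbors.}
Let $|W|=m$ and $Y_i=Y_i(W)$. By \eqref{tail} and the last part of \eqref{theta},
given any history before step $i$,
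\begin{align*}
\E e^{\gd Y_i}&=1+(e^\gd-1)\sum_{j\ge1}e^{\gd(j-1)}\pr(Y_i\ge j)\\
&\le1+\frac{m\theta}{n}\cdot\frac{e^\gd-1}{1-pe^\gd}
\;\le\;\exp[m\theta\gd(1+\gd)/n].
\end{align*}
Thus $\E\exp[\gd\sum_iY_i]\le n^{m\gd(1+\gd)^2}$. If all of $W$ becomes tired then
$\sum_iY_i\ge m(1+4\gd)\log n$, and by Markov's inequality this has probability at
most
\[
n^{m\gd[(1+\gd)^2-(1+4\gd)]}=n^{-m\gd^2(2-\gd)}\le n^{-2}.
\]
So the expected number of $m$-subsets of $N_v$ that become entirely tired is at most
$q^mn^{-2}$. If $v$ has more than $\theta q$ tired neighbors then there are at least
$(\theta q/m)^m$ such subsets, and the probability of this is at most
$(m/\theta)^mn^{-2}=o(1/n)$.

\mn
\emph{Evicted neighbors.}
Fix a round, and say $h$ \emph{hits} $v$ if it evicts a neighbor of $v$ in the clearing
of that round. When a survivor $h$ starts drawing, the color it will take is uniform
among its acceptable colors, of which there are at least $q/2$ by \eqref{accept}. So
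by \eqref{meet}, it hits $v$ with conditional probability at most
$x_h:=2|N_h\cap N_v|/q$. Note that
\[
\sum_{h\in V}x_h\le 2D^2/q\le 2q .
\]
Let $j=\lceil\theta^4q\rceil$. By \eqref{survive} (which used only
Lemma~\ref{Lwalk}), the probability that at least $j$ vertices hit $v$ is at most
\[
\sum_{A\in\binom Vj}\rho^j\prod_{h\in A}x_h\le\frac{(2\rho q)^j}{j!}
\le\Big(\frac{2e\rho}{\theta^4}\Big)^j=n^{-\omega(1)},
\]
since $\rho=n^{-\Omega(1)}$ and $j\to\infty$. If this happens in none of the $J$
rounds, then $v$ has at most $J\cdot\theta^4q\cdot\theta^{-1}=\theta q$ evicted
neighbors.\qed

\subsection{Proof of Lemma~\ref{Ldraws}}
Fix $v$ and set $\ell=\gd\log n$, so that $p^\ell\le n^{-2}$ by \eqref{theta}. Each of
the following has probability $o(1/n)$.

\mn
(i) In some step, $v$ makes more than $\ell$ walk draws.

\noindent
[By \eqref{tail} the probability is at most
$T(m\theta/n)p^{\ell-1}=O(n^{-2}\log n)$.]

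\mn
(ii) In some round, $v$ makes more than $\ell$ launches.

\noindent
[With $j=\lceil\ell\rceil$, the probability that $v$ is chosen in at least $j$ of $t$
given steps is at most $\binom tj n^{-j}\le(2e\theta/\gd)^j\le p^\ell$, and there are
$J=O(1)$ rounds.]

\mn
(iii) In some clearing, $v$ makes more than $\ell$ draws.

\noindent
[By \eqref{accept} the probability is at most $J(3\theta)^{\ell-1}=O(n^{-2})$.]

\medskip
Suppose none of (i)--(iii) occurs. Since $v$ is frozen at the end of any step in which
it becomes tired, it makes at most $(1+4\gd)\log n+\ell$ walk draws. It launches, or
draws in a clearing, only in rounds at whose start it is uncolored. Apart from the
first round, each of these follows an eviction of $v$, and $v$ is evicted at most once
because eviction freezes it. So there are at most two such rounds, and they account
for at most $4\ell$ further draws. The total is at most $(1+9\gd)\log n$, and a union
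bound over $v$ completes the proof.\qed

\section{Discussion}\label{Disc}

We used only two facts about colors: the classes at $v$ are disjoint sets of colored
neighbors, and $v$ may take a color once its class has been uncolored. Both hold for
correspondence coloring \cite{DP}, if the class of $\gc$ is taken to be the set of
neighbors whose current colors conflict with $\gc$. So the same proof gives
Theorem~\ref{TVar} in that setting, for any correspondence fixed before the lists are
sampled.

On the other hand, it matters that the palettes have a common size. The proof of
Lemma~\ref{Lwalk}(b) works because $v$ has fewer than $q$ neighbors, each of which
passes it the hole with probability at most $1/q$ per draw. This breaks down when a
vertex of large degree has many neighbors with small palettes, and we have not proved
the following conjecture of Kahn and Kenney \cite{KK1,KK2}, which would sharpen results
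of Alon and Assadi \cite{AA}.

\begin{conj}
Theorem~\ref{TVar} remains true if each palette $S_v$ has size $|N_v|+1$.
\end{conj}

Nor does the argument, as it stands, reach the list size $\log n+\omega(1)$ suggested
in \cite{KK1}: the allowances in Lemma~\ref{Ldraws} are already much larger than that
would permit.

\end{document}
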